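\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Subgroup growth over power series rings]{Subgroup growth of Chevalley groups over power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

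\begin{abstract}
Let $G$ be a simply connected simple Chevalley group and let $\Lambda=\cO[[x_1,\dots,x_d]]$, where $\cO$ is a finite field of characteristic $p$ or its ring of Witt vectors. The group $G(\Lambda)$ is known to have subgroup growth of type $n^{\log n}$. We determine the constant in the exponent, for every $d\geq1$ and every prime $p$ that is very good for $G$. The number of open subgroups of index at most $n$ is $n^{(\gamma+o(1))\log_p n}$, where $\gamma=(2^d-1)^2/2^{d+2}$ if $\cO$ is a field and $\gamma=4^{d-1}/(2^d+1)$ otherwise. We also find the best linear bound for the number of generators of an open subgroup in terms of the logarithm of its index.
\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated profinite group $\Gamma$, let $s_n(\Gamma)$ be the number of open subgroups of index at most $n$. The behaviour of this sequence is called the \emph{subgroup growth} of $\Gamma$; the standard reference is \cite{LSe}. Lubotzky and Mann \cite{LM} proved that a pro-$p$ group has polynomial subgroup growth exactly when it is $p$-adic analytic. Shalev \cite{Sh} found a gap above polynomial growth: a pro-$p$ group with $s_n\leq n^{c\log_p n}$ for some $c<\frac18$ and all large $n$ is already $p$-adic analytic.

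The basic examples on the other side of the gap are Chevalley groups over power series rings. Throughout the paper $q$ is a power of a prime $p$, the ring $\cO$ is either $\F_q$ or the ring of Witt vectors $W(\F_q)$, and
$$\Lambda=\cO[[x_1,\dots,x_d]],\qquad d\geq 1.$$
We fix a simply connected simple Chevalley group scheme $G$ with root system $\Phi$, and put $\Gamma=G(\Lambda)$. The reader may think of $\SL_m(\F_p[[x,y]])$ or $\SL_m(\Z_p[[x]])$. The prime $p$ is \emph{very good} if $p\nmid r+1$ in type $A_r$, $p>2$ in types $B,C,D$, $p>3$ in types $G_2,F_4,E_6,E_7$, and $p>5$ in type $E_8$.

Lubotzky and Shalev \cite{LSh} proved that groups of this kind satisfy $s_n\leq n^{C\log n}$ for some constant $C$. Barnea and Guralnick \cite{BG} improved the constant for special linear groups over $\F_p[[x]]$. Ab\'ert, Nikolov and Szegedy \cite{ANS} obtained bounds that are uniform in the Chevalley group, including over rings of higher Krull dimension. These results determine $\log s_n$ up to a constant factor. They leave open whether
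$$\gamma(\Gamma)=\lim_{n\to\infty}\frac{\log_p s_n(\Gamma)}{(\log_p n)^2}$$
exists, and what its value is. For congruence subgroups over number fields, where the growth type is different, the corresponding limit was computed in \cite{GLP,LN}. We solve the problem for $\Gamma$. Define
$$\kappa=\begin{cases}2^d-1&\text{if }\cO=\F_q,\\ 2^d&\text{if }\cO=W(\F_q).\end{cases}$$

\begin{customthm}{\ref{main}}
If $p$ is very good for $G$, then $\gamma(\Gamma)$ exists and
$$\gamma(\Gamma)=\frac{\kappa^2}{4(\kappa+1)}.$$
The same holds for every open subgroup of $\Gamma$.
\end{customthm}

For example, if $p\nmid m$ then the constant is $\frac9{16}$ for $\SL_m(\F_p[[x,y]])$ and $\frac13$ for $\SL_m(\Z_p[[x]])$. It does not depend on $\Phi$ or on $q$, and it determines both $d$ and whether $\Lambda$ has characteristic zero.

For $\Lambda=\F_q[[x]]$ the formula gives Shalev's constant $\frac18$. We recall that Barnea, Klopsch and Schlage-Puchta have announced in lectures that Shalev's constant is optimal, and we make no claim of priority for this case. Our subject is Krull dimension at least two, where as far as we know the limit had not been determined for any of these groups.

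The number $\kappa$ has a meaning of its own. Write $\gen(A)$ for the least number of topological generators of $A$.

\begin{customthm}{\ref{generators}}
If $p$ is very good for $G$, then every open subgroup $A$ of $\Gamma$ satisfies
$$\gen(A)\leq \kappa\log_p|\Gamma:A|+O(1).$$
The coefficient $\kappa$ cannot be decreased.
\end{customthm}

The usual way to count subgroups is to count chains of maximal subgroups. Applied to Theorem \ref{generators}, this only gives the constant $\frac{\kappa}{2}$. To reach the exact constant we show that, up to bounded index, all subgroups lie in a small number of abelian sections (Theorem \ref{containers}). We then bound these sections by a Brunn--Minkowski inequality for Lie brackets (Proposition \ref{bracket}).

Several ideas are borrowed. Passing to a graded Lie algebra and estimating the codimension of a bracket is the method of \cite{LSh,BG,ANS}. The factor $2^d$ comes from the Brunn--Minkowski inequality for complements \cite{KT}, and it plays a similar role in Li's count of cofinite submonoids of $\N^d$ \cite{Li}. The proof of Theorem \ref{containers} follows the pattern of the container method \cite{BMS,ST}, together with Sims's observation \cite{Sims} that a few elements produce most commutators. It relies on theorems of Bergman and Lenstra \cite{BL} and of Detomi and Shumyatsky \cite{DS}, which are stated in Section \ref{sec:sections}.

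Except in Lemma \ref{congruence} and Proposition \ref{lower}, we assume that $p$ is very good. Subgroups of profinite groups are closed, and $A'$ is the closed commutator subgroup of $A$. Implied constants may depend on $\Gamma$.

\section{Gaps of sumsets and of Lie brackets}

In this section we prove the inequality that produces $\kappa$. For a cofinite set $S\subseteq\N^e$, we call the points outside $S$ its \emph{gaps} and denote their number by $g(S)$. The first lemma combines compression, as in \cite{BoL}, with a simple case of the inequality in \cite{KT}.

\begin{lemma}\label{sumset}
If $S,T\subseteq\N^e$ are cofinite, then
$$g(S+T)\leq 2^{e-1}\big(g(S)+g(T)\big).$$
\end{lemma}
\begin{proof}
Suppose first that $e=1$, and list the sets as $s_0<s_1<\cdots$ and $t_0<t_1<\cdots$. For large $i$ we have $s_i+t_i=2i+g(S)+g(T)$. The sums
$$s_0+t_0<s_1+t_0<s_1+t_1<\dots<s_i+t_i$$
are $2i+1$ elements of $S+T$. So $S+T$ has at most $g(S)+g(T)$ gaps up to $s_i+t_i$, and we let $i\to\infty$.

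In general, fix a coordinate direction. On every line in this direction, move the gaps of $S$ to the start of the line, and do the same for $T$. On a line $\ell$, the new sumset has exactly $\min\big(g(S\cap\ell_1)+g(T\cap\ell_2)\big)$ gaps, where the minimum is over pairs of lines with $\ell_1+\ell_2=\ell$ and gaps are counted within each line. By the case $e=1$, the old sumset has at most this many. So the operation preserves $g(S)$ and $g(T)$ and does not decrease $g(S+T)$. If it changes anything, it lowers the sum of the coordinates of the gaps. We may therefore assume that $S+\N^e=S$ and $T+\N^e=T$.

Now $g(S)$ is the volume of the complement of $\widetilde S=S+[0,\infty)^e$ in the orthant. For a unit vector $u$ in the orthant, let $\rho_S(u)=\inf\{t\geq 0\mid tu\in\widetilde S\}$. Polar coordinates give $g(S)=\frac1e\int\rho_S^e$, and similarly for $T$ and $S+T$. Since $\rho_{S+T}\leq\rho_S+\rho_T$, we have $\rho_{S+T}^e\leq2^{e-1}(\rho_S^e+\rho_T^e)$, and we integrate.
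\end{proof}

To transfer this to a Lie algebra we need to average over the ways of producing each root vector. The Casimir operator supplies the right weights. We write $\rk\Psi$ for the dimension of the real span of a set of roots $\Psi$.

\begin{lemma}\label{weights}
Let $\Phi$ be a reduced root system, possibly reducible. There are nonnegative numbers $u_\alpha=u_{-\alpha}$ and $w_{\alpha,\beta}=w_{\beta,\alpha}$, for $\alpha,\beta\in\Phi$, such that $w_{\alpha,\beta}=0$ unless $\alpha+\beta\in\Phi$, and:
\begin{enumerate}
\item[(i)] for every $\alpha$, $\ \sum_\beta w_{\alpha,\beta}=\sum_{\beta+\beta'=\alpha}w_{\beta,\beta'}=1-2u_\alpha$;
\item[(ii)] for every $\Psi\subseteq\Phi$, $\ \sum_{\alpha\in\Psi}u_\alpha\leq\rk\Psi$, with equality if $\Psi=\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the complex semisimple Lie algebra of $\Phi$, and use the inner product on roots induced by the Killing form. By \cite[Ch.~III, \S5]{He} there are root vectors $E_\alpha$ such that the Killing form takes the value $1$ on $(E_\alpha,E_{-\alpha})$, and such that the constants in $[E_\alpha,E_\beta]=c_{\alpha,\beta}E_{\alpha+\beta}$ are real and satisfy
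$$c_{-\alpha,-\beta}=-c_{\alpha,\beta},\qquad c_{\alpha,\beta}=c_{\beta,\beta'}=c_{\beta',\alpha}\ \text{ if }\alpha+\beta+\beta'=0.$$
Put $u_\alpha=(\alpha,\alpha)$, and $w_{\alpha,\beta}=c_{\alpha,\beta}^2$ when $\alpha+\beta\in\Phi$.

The Casimir operator is the identity on the adjoint representation. Apply it to $E_\alpha$. The Cartan subalgebra contributes $u_\alpha E_\alpha$. The term $[E_{-\beta},[E_\beta,E_\alpha]]$ equals $u_\alpha E_\alpha$ for $\beta=-\alpha$ and $w_{\alpha,\beta}E_\alpha$ otherwise. Hence $2u_\alpha+\sum_\beta w_{\alpha,\beta}=1$. If $\beta+\beta'=\alpha$ then $w_{\beta,\beta'}=w_{-\alpha,\beta}$, and this completes (i).

The definition of the Killing form gives $\sum_{\alpha\in\Phi}(\alpha,\xi)^2=(\xi,\xi)$ for all $\xi$. Summing over an orthonormal basis of the span of $\Psi$ gives (ii).
\end{proof}

Let $\fg$ be the Lie algebra of $G$ over $\F_q$. It has a Chevalley basis, with root vectors $e_\alpha$ and a Cartan subalgebra $\fh$ spanned by the coroots $h_\alpha=[e_\alpha,e_{-\alpha}]$. We use two standard consequences of $p$ being very good.
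\begin{itemize}
\item If $\alpha+\beta\in\Phi$ then $[e_\alpha,e_\beta]\neq0$. Indeed, the structure constant is $\pm1$, $\pm2$ or $\pm3$, where $\pm2$ needs two root lengths and $\pm3$ needs type $G_2$.
\item For $\Psi\subseteq\Phi$, the span of $\Psi$ in $\fh^*$ and the span of $\{h_\alpha\mid\alpha\in\Psi\}$ in $\fh$ both have dimension $\rk\Psi$. Indeed, the quotient of the root lattice by $\Z\Psi$ has no $p$-torsion, the same is true for coroots, and the root lattice has index prime to $p$ in the weight lattice \cite[I, \S4]{SS}.
\end{itemize}
In particular $[\fg,\fg]=\fg$.

A \emph{cofinite family} is a collection $U=(U_a)_{a\in\N^e}$ of $\F_p$-subspaces of $\fg$, all but finitely many of which equal $\fg$. We put
$$g(U)=\sum_a\codim_{\F_p} U_a,\qquad [U,V]_c=\sum_{a+b=c}[U_a,V_b].$$

\begin{proposition}\label{bracket}
For cofinite families $U,V$ indexed by $\N^e$,
$$g([U,V])\leq2^{e-1}\big(g(U)+g(V)\big).$$
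\end{proposition}
\begin{proof}
Extend scalars from $\F_p$ to $\F_q$. This preserves codimensions and turns $\fg$ into a direct sum of copies of itself. For the rest of this proof, $\fg$, $\fh$ and $\Phi$ refer to this direct sum and subspaces are $\F_q$-linear. The two facts above still hold.

Grade $\fg$ by a homomorphism from the root lattice to $\Z$ that is injective on $\Phi\cup\{0\}$. Replace each $U_a$ and $V_a$ by the span of the lowest components of its elements. This preserves dimensions. The bracket of the lowest components of $x$ and $y$ is either zero or the lowest component of $[x,y]$, so $g([U,V])$ does not decrease. We may thus assume that every $U_a$ and $V_a$ is the sum of its intersection with $\fh$ and some root spaces. The same is then true for $W=[U,V]$.

Define cofinite subsets of $\N^e$ by
$$U^\alpha=\{a\mid e_\alpha\in U_a\},\qquad U^\alpha_*=\{a\mid \alpha(U_a\cap\fh)\neq0\},$$
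and let $g_\fh(U)$ be the sum of the codimensions of the spaces $U_a\cap\fh$ in $\fh$. We use the same notation for $V$ and $W$. Then $g(U)=g_\fh(U)+\sum_\alpha g(U^\alpha)$.

The roots that vanish on $U_a\cap\fh$ have rank at most the codimension of this space in $\fh$. So Lemma \ref{weights}(ii) gives
\begin{equation}\label{cartan in}
\sum_\alpha u_\alpha\, g(U^\alpha_*)\leq g_\fh(U),\qquad \sum_\alpha u_\alpha\, g(V^\alpha_*)\leq g_\fh(V).
\end{equation}
Next, $W_c$ contains $h_\alpha$ for all $\alpha$ in $\Psi_c=\{\alpha\mid c\in U^\alpha+V^{-\alpha}\}$. So $W_c\cap\fh$ has codimension at most $\rk\Phi-\rk\Psi_c\leq\sum_{\alpha\notin\Psi_c}u_\alpha$ in $\fh$. We sum over $c$ and apply Lemma \ref{sumset} to get
\begin{equation}\label{cartan out}
2^{1-e}g_\fh(W)\leq\sum_\alpha u_\alpha\big(g(U^\alpha)+g(V^{-\alpha})\big).
\end{equation}
Finally, $W^\alpha$ contains $U_*^\alpha+V^\alpha$, $U^\alpha+V_*^\alpha$, and $U^\beta+V^{\beta'}$ whenever $\beta+\beta'=\alpha$. Average the resulting bounds from Lemma \ref{sumset} with the weights $u_\alpha$, $u_\alpha$ and $w_{\beta,\beta'}$, whose sum is $1$. This gives
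\begin{equation}\label{root out}
\begin{split}
2^{1-e}g(W^\alpha)\leq{}& u_\alpha\big(g(U^\alpha_*)+g(V^\alpha)+g(U^\alpha)+g(V^\alpha_*)\big)\\
&+\sum_{\beta+\beta'=\alpha}w_{\beta,\beta'}\big(g(U^\beta)+g(V^{\beta'})\big).
\end{split}
\end{equation}
Add \eqref{cartan out} to the sum of \eqref{root out} over all $\alpha$. Each $g(U^\beta)$ and each $g(V^\beta)$ appears with total coefficient $u_\beta+u_\beta+(1-2u_\beta)=1$. By \eqref{cartan in}, the remaining terms add up to at most $g_\fh(U)+g_\fh(V)$.
\end{proof}

\section{Abelianisations of open subgroups}

We now apply Proposition \ref{bracket} to the group. Let $\fm$ be the maximal ideal of $\Lambda$ and let $D$ be its Krull dimension. Take the parameters $x_1,\dots,x_d$ if $\cO=\F_q$, and $p,x_1,\dots,x_d$ otherwise. For $a\in\N^D$, write $y^a$ for the corresponding monomial in the parameters and $|a|$ for its degree. Order the monomials by degree and then lexicographically. Let $I_a$ be the ideal generated by $y^a$ and all later monomials, and let $I_a^+$ be the ideal generated by the later monomials alone. Then $I_a/I_a^+=\F_q\,y^a$.

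For an ideal $I$, let $G(I)$ be the kernel of $G(\Lambda)\to G(\Lambda/I)$. We will work in the open pro-$p$ subgroup
$$\Gamma_2=G(\fm^2).$$
Embed $G$ in a general linear group over $\Z$. As $G$ is smooth, for $a\neq0$ we get an isomorphism $G(I_a)/G(I_a^+)\to\fg$ by sending $1+X$ to the coefficient of $y^a$ in $X$. For $A\leq\Gamma_2$, let $L(A)_a$ be the image of $A\cap G(I_a)$ in $\fg$. The groups $G(I_a)$ form a descending chain that is a base at the identity. So $A$ is open if and only if $L(A)$ is a cofinite family, and in that case
$$v(A):=g(L(A))=\log_p|\Gamma_2:A|+v(\Gamma_2).$$

The commutator of $1+X$ and $1+Y$ is $1+(XY-YX)(1+X)^{-1}(1+Y)^{-1}$. Hence
\begin{equation}\label{comm}
[L(A)_a,L(A)_b]\subseteq L(A')_{a+b}\subseteq L(A)_{a+b}.
\end{equation}
Suppose that $\cO=W(\F_q)$, that $1+X\in G(I_a)$ and that $|a|\geq2$. Then $(1+X)^p\equiv1+pX$ modulo $\fm^{|a|+2}$. So taking a $p$-th power multiplies the leading monomial by $p$ and keeps its coefficient.

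\begin{proposition}\label{abelianisation}
Let $A\leq\Gamma_2$ be open and put $v=v(A)$. Then $A/A'$ is finite, and for every $c\geq1$,
$$\log_p|A:A^{p^c}A'|\leq\kappa v+(c-1)\frac{\kappa^2v}{\kappa+2}.$$
In particular $\gen(A)\leq\kappa v$.
\end{proposition}
\begin{proof}
By \eqref{comm} and Proposition \ref{bracket} we have $v(A')\leq2^Dv$. So $A'$ is open and $\log_p|A:A'|\leq(2^D-1)v$. If $\cO=\F_q$ this equals $\kappa v$, and we are done.

Let $\cO=W(\F_q)$. Write the indices as $(i,a)$, where $i$ is the exponent of $p$ and $a\in\N^d$. Let $U^{(i)}$ be the family $(L(A)_{(i,a)})_{a\in\N^d}$ and put $v_i=g(U^{(i)})$, so that $\sum_iv_i=v$. Let $K=A^{p^c}A'$. The space $L(K)_{(i,a)}$ contains $[U^{(0)},U^{(i)}]_a$, and for $i\geq c$ it also contains $U^{(i-c)}_a$. Use the first inclusion for $i<c$ and the second for $i\geq c$. Proposition \ref{bracket}, now with $e=d$, gives
$$v(K)\leq\sum_{i=0}^{c-1}2^{d-1}(v_0+v_i)+v\leq\kappa v+(c-1)\frac{\kappa v}2+v.$$
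Here $\kappa\geq2$, so $\frac\kappa2\leq\frac{\kappa^2}{\kappa+2}$. The claim follows because $\log_p|A:K|=v(K)-v$.

The last statement is the case $c=1$, since $A^pA'$ is the Frattini subgroup of $A$.
\end{proof}

\section{Open subgroups with few generators}

A subgroup of index $p^k$ need not contain $G(\fm^t)$ for any $t=o(k)$, and $\log_p|\Gamma:G(\fm^t)|$ has order $t^D$. When $D\geq2$ these congruence subgroups are too small to be useful for counting. In this section we find a substitute whose index is only $p^{O(k)}$.

For $a\in\N^D$, the box $\{b\in\N^D\mid b\leq a\}$, with the coordinatewise order, has $\|a\|=\prod_i(a_i+1)$ points. We will pair $b$ with $a-b$ in this box, as is done for cofinite submonoids of $\N^D$ in \cite{SL}.

\begin{lemma}\label{thin}
There is a constant $C=C(D)$ such that the following holds for all large $z$. If $Z\subseteq\N^D$ has at most $z$ points, then there is $X\subseteq\N^D\setminus Z$ with $|X|\leq z^{0.8}$ such that the set $\Sigma$ of nonempty sums of elements of $X$ has at most $Cz$ gaps.
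\end{lemma}
\begin{proof}
Let $f(a)$ be the proportion of the box of $a$ that lies in $Z$. Hardy's inequality, applied in each coordinate, gives $\sum_af(a)^2\leq4^Dz$. So $f(a)\geq\frac14$ for at most $4^{D+2}z$ points $a$. We also use that at most $M(1+\ln M)^{D-1}$ points have $\|a\|\leq M$.

Let $Y=\{a\mid\|a\|\leq z^{1.1}\}$. Form $X$ by keeping each point of $Y\setminus Z$ independently with probability $z^{-1/3}$. Its expected size is $o(z^{0.8})$. Suppose that $a\in Y$, $\|a\|\geq z^{0.9}$ and $f(a)<\frac14$. More than half of the points $b\leq a$ have $b,a-b\in Y\setminus Z$. So there are at least $z^{0.9}/5$ disjoint pairs of distinct points of $Y\setminus Z$ with sum $a$, and
$$\Pr(a\notin X+X)\leq\exp\left(-\tfrac15z^{0.9-2/3}\right).$$
By a union bound we can choose $X$ with $|X|\leq z^{0.8}$ so that all such $a$ lie in $\Sigma$. Only $o(z)$ points have $\|a\|<z^{0.9}$, so $\Sigma$ has at most $Cz$ gaps in $Y$.

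Suppose that $\Sigma$ has a gap outside $Y$, and choose one, $a$, with $|a|$ minimal. Then the box of $a$ contains at most $Cz+1$ gaps. Since $\|a\|>z^{1.1}>2(Cz+1)$, there is a $b$ with $b,a-b\in\Sigma$. This gives $a\in\Sigma$, a contradiction.
\end{proof}

\begin{corollary}\label{few}
There is a constant $C_1$ such that, for large $k$, every subgroup $H$ of index at most $p^k$ in $\Gamma_2$ contains a subgroup $B_0$ with
$$\gen(B_0)\leq C_1k^{0.8},\qquad\log_p|\Gamma_2:B_0|\leq C_1k.$$
\end{corollary}
\begin{proof}
Apply Lemma \ref{thin} to $Z=\{a\mid L(H)_a\neq\fg\}$, which has at most $k+v(\Gamma_2)$ points. For each $a\in X$, choose elements of $H\cap G(I_a)$ whose images form an $\F_p$-basis of $\fg$. Let $B_0$ be generated by all these elements. By \eqref{comm} and $[\fg,\fg]=\fg$, we have $L(B_0)_a=\fg$ for every $a\in\Sigma$. Hence $v(B_0)=O(k)$.
\end{proof}

\section{Abelian sections}\label{sec:sections}

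In this section we reduce the count to abelian groups. For open subgroups $X,Y$ of $\Gamma_2$, let
$$\delta(X,Y)=\log_p|X:X\cap Y|+\log_p|Y:X\cap Y|.$$
This is a metric. We begin with two routine estimates.

\begin{lemma}\label{cheap}
Let $b\geq1$.
\begin{enumerate}
\item[(i)] At most $4p^{bt}$ subgroups $B\leq\Gamma_2$ have index at most $p^b$ and $\gen(B)\leq t$.
\item[(ii)] If $X\leq \Gamma_2$ has index at most $p^b$, then $\delta(X,Y)\leq c$ for at most $p^{O_c(b)}$ subgroups $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A random $t$-tuple from $B$ generates $B$ with probability at least $\prod_{i\geq1}(1-p^{-i})>\frac14$. So the $t$-tuples generating $B$ have Haar measure at least $\frac14p^{-bt}$ in $\Gamma_2^t$. These sets are disjoint for different $B$.

(ii) We reach $X\cap Y$ from $X$ by passing to a maximal subgroup at most $c$ times. By Proposition \ref{abelianisation}, each step has $p^{O(b+c)}$ choices. Then $Y$ is generated by $X\cap Y$ and at most $c$ of its cosets, and there are at most $p^{b+c}$ cosets.
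\end{proof}

For a subgroup $K$ of a finite group $T$, let $\Pr(K,T)$ be the probability that a random element of $K$ commutes with a random element of $T$. We quote two theorems. The first is a uniform version of a result of Schlichting \cite{Sch}, and the second extends a result of P.~M.~Neumann \cite{Ne}.

\begin{theorem}[Bergman and Lenstra \cite{BL}]\label{thm:BL}
Let $B$ be a subgroup of a finite group $H$ with $|B:B\cap B^h|\leq m$ for all $h\in H$. Then $H$ has a normal subgroup $M$ such that $|B:B\cap M|$ and $|M:B\cap M|$ are bounded in terms of $m$.
\end{theorem}

\begin{theorem}[Detomi and Shumyatsky \cite{DS}]\label{thm:DS}
Let $K$ be a subgroup of a finite group $T$ with $\Pr(K,T)\geq\eta>0$. Then there are a normal subgroup $T_1$ of $T$ and a subgroup $K_1$ of $K$ such that $|T:T_1|$, $|K:K_1|$ and the order of $[T_1,K_1]$ are bounded in terms of $\eta$.
\end{theorem}

The next lemma links them.

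\begin{lemma}\label{commuting}
Let $R,c\geq 1$. Let $Q$ be a finite $p$-group in which, for every $s$, any $s$ elements generate a subgroup of order at most $p^{Rs+c}$. Then $\Pr(Q,Q)\geq\eta$, where $\eta>0$ depends only on $p$, $R$ and $c$.
\end{lemma}
\begin{proof}
Fix an integer $m>\max(p^{6R},c)$. Choose $z_1,\dots,z_{2m}\in Q$ independently and uniformly, and let $Y_i=\langle z_1,\dots,z_i\rangle$. We always have $|Y_{2m}|\leq p^{3Rm}$. So for some $i$ with $m\leq i<2m$, the expectation of $\log_p|Y_{i+1}:Y_i|$ is at most $3R$. With probability at least $\frac12$ we then have $|Y_{i+1}:Y_i|\leq p^{6R}<i$.

Put $z=z_{i+1}$. In this event two of the cosets $Y_iz_1^z,\dots,Y_iz_i^z$ coincide. Hence there are fixed distinct indices $j,l\leq i$ such that $x=z_jz_l^{-1}$ satisfies
$$\Pr(x^z\in Y_i)\geq\frac1{4m^2}.$$
Given $z_1,\dots,z_i$, the element $x^z$ is uniform on the conjugacy class $x^Q$. Also $x$ is uniform on $Q$. Therefore
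$$\frac1{4m^2}\leq p^{3Rm}\,\mathbb{E}\frac1{|x^Q|}=p^{3Rm}\Pr(Q,Q).\qedhere$$
\end{proof}

\begin{theorem}\label{containers}
For every $\epsilon>0$ there is a constant $c$ with the following property. For all large $k$, there is a family $\mathcal A$ of at most $p^{\epsilon k^2}$ open subgroups of $\Gamma_2$ such that, for each $H\leq\Gamma_2$ of index at most $p^k$, there are $A\in\mathcal A$ and a subgroup $H^*$ with
$$A'\leq H^*\leq A,\qquad\delta(H,H^*)\leq c.$$
\end{theorem}
\begin{proof}
Fix a large integer $R$. In this proof, ``bounded'' means bounded in terms of $R$ and $\Gamma$. We construct $A$ from $H$ and then count the possible outcomes.

We first find the bottom of the section. Take $B_0\leq H$ from Corollary \ref{few}. Among all $s\geq0$ and all subgroups $B=\langle B_0,h_1,\dots,h_s\rangle$ with $h_i\in H$, choose a pair that maximises $\log_p|B:B_0|-Rs$. Comparing with $B_0$ shows that $s\leq C_1k/R$. Maximality also gives
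\begin{equation}\label{saturated}
|\langle B,h_1',\dots,h_t'\rangle:B|\leq p^{Rt}\qquad\text{for all $t$ and all }h_1',\dots,h_t'\in H.
\end{equation}
For $h\in H$, both $B$ and $B^h$ have index at most $p^R$ in $\langle B,h\rangle$. So $|B:B\cap B^h|\leq p^R$. Apply Theorem \ref{thm:BL} to $H$ modulo the normal core of $B$ in $H$. We obtain an open normal subgroup $M$ of $H$ with $\delta(B,M)$ bounded.

By \eqref{saturated}, any $t$ elements of $Q=H/M$ generate a subgroup of order at most $p^{Rt}|B:B\cap M|$. So Lemma \ref{commuting} bounds $\Pr(Q,Q)$ from below. Apply Theorem \ref{thm:DS} with $K=T=Q$ and intersect the two resulting subgroups. This gives $Q_1\leq Q$ with $|Q:Q_1|$ and $|Q_1'|$ bounded. Let $H_1$ and $B_1$ be the preimages of $Q_1$ and $Q_1'$ in $H$. Then $B_1$ is normal in $H_1$, the quotient $K=H_1/B_1$ is abelian, and $\delta(H,H_1)$ and $\delta(B,B_1)$ are bounded.

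Next we find the top of the section. The group $K$ lies in $P=N_{\Gamma_2}(B_1)/B_1$. This is a finite group of order at most $p^b$, where $b=C_1k+O_R(1)$. Start with $T=P$. While some $h\in K$ has $|T:C_T(h)|>p^R$, replace $T$ by $C_T(h)$. The process stops after at most $b/R$ steps, and $K\leq T$ throughout because $K$ is abelian. At the end $\Pr(K,T)\geq p^{-R}$.

Take $T_1$ and $K_1$ from Theorem \ref{thm:DS}, and let $E=[T_1,K_1]$. Then $E$ is a normal subgroup of $T_1$ of bounded order. Define $Z\leq T_1$ by requiring $Z/E$ to be the centre of $T_1/E$. We have $K_1\cap T_1\leq Z$, and $K_1\cap T_1$ has bounded index in $K$. Let $A$ and $H^*$ be the preimages in $\Gamma_2$ of $Z$ and $(K_1\cap T_1)E$. Since $Z'\leq E$, we have $A'\leq H^*\leq A$. Moreover $\delta(H,H^*)$ is bounded.

It remains to count the possibilities for $A$, which is determined by $B_1$, $T_1$ and $E$.
\begin{itemize}
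\item By Lemma \ref{cheap}(i), there are at most $4p^{C_1k(C_1k^{0.8}+C_1k/R)}$ choices for $B$.
\item By Lemma \ref{cheap}(ii), there are then $p^{O_R(k)}$ choices for $B_1$.
\item The group $B_1$ determines $P$, and $T$ is the centraliser of at most $b/R$ elements of $P$. So there are at most $p^{b^2/R}$ choices for $T$.
\item The preimages of $T_1$ and $E$ are at bounded distance from the preimage of $T$ and from $B_1$ respectively. So there are $p^{O_R(k)}$ choices for them.
\end{itemize}
The product is $p^{(2C_1^2/R+o(1))k^2}$. Any $R>2C_1^2/\epsilon$ finishes the proof.
\end{proof}

\section{Lower bounds for the number of open subgroups}

The lower bound comes from a single elementary abelian section, in which every subspace gives a subgroup. Let
$$J_t=(x_1,\dots,x_d)^t+p\Lambda,\qquad V_t=\log_p|\Gamma:G(J_t)|.$$

\begin{lemma}\label{congruence}
Let $p$ be any prime. As $t\to\infty$, we have $V_t\to\infty$ and $V_{t+1}/V_t\to1$. The group $G(J_t)/G(J_t^2)$ is elementary abelian of rank $(\kappa+o(1))V_t$.
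\end{lemma}
\begin{proof}
Put $\Delta=\dim_{\F_p}\fg$. The ring $\Lambda/J_t$ has length $\ell_t=\binom{t+d-1}{d}$, so $V_t=\Delta\ell_t+O(1)$. Since $p\in J_t$, the module $J_t/J_t^2$ is killed by $p$. By smoothness, $G(J_t)/G(J_t^2)$ is the tensor product of the Lie algebra of $G$ over $\Z$ with $J_t/J_t^2$. So it is elementary abelian, and its rank is $\Delta$ times the length of $J_t/J_t^2$.

If $\cO=\F_q$, this length is $\ell_{2t}-\ell_t$. If $\cO=W(\F_q)$, then
$$J_t^2=(x_1,\dots,x_d)^{2t}+p(x_1,\dots,x_d)^t+p^2\Lambda.$$
This ideal has colength $\ell_{2t}+\ell_t$, so the length is $\ell_{2t}$. In both cases we conclude from $\ell_{2t}/\ell_t\to2^d$.
\end{proof}

\begin{proposition}\label{lower}
For any prime $p$,
$$\log_ps_n(\Gamma)\geq\left(\frac{\kappa^2}{4(\kappa+1)}-o(1)\right)(\log_pn)^2.$$
\end{proposition}
\begin{proof}
Let $k=\log_pn$. Choose the largest $t$ with $V_t\leq\frac{\kappa+2}{2\kappa+2}k$, and put $j=\lfloor k-V_t\rfloor$. If $\rho$ is the rank of $G(J_t)/G(J_t^2)$, then Lemma \ref{congruence} gives
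$$j\sim\frac{\kappa}{2\kappa+2}k,\qquad\rho-j\sim\frac\kappa2k.$$
The space $\F_p^\rho$ has at least $p^{j(\rho-j)}$ subspaces of codimension $j$. Their preimages in $G(J_t)$ have index at most $n$ in $\Gamma$.
\end{proof}

The same subgroups show that our bound on generators is sharp.

\begin{theorem}\label{generators}
If $p$ is very good for $G$, then every open subgroup $A$ of $\Gamma$ satisfies
$$\gen(A)\leq \kappa\log_p|\Gamma:A|+O(1).$$
The coefficient $\kappa$ cannot be decreased.
\end{theorem}
\begin{proof}
We have $\gen(A)\leq\gen(A\cap\Gamma_2)+\log_2|\Gamma:\Gamma_2|$ and $|\Gamma_2:A\cap\Gamma_2|\leq|\Gamma:A|$. So the inequality follows from Proposition \ref{abelianisation}. By Lemma \ref{congruence}, $\gen(G(J_t))\geq(\kappa-o(1))V_t$.
\end{proof}

\section{Upper bounds for the number of open subgroups}

We now count the subgroups in one abelian section. Write $\gamma=\frac{\kappa^2}{4(\kappa+1)}$.

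\begin{lemma}\label{one section}
Let $A\leq\Gamma_2$ be open and put $v=v(A)$. Then $A/A'$ has at most $4^jp^{\gamma(v+j)^2}$ subgroups of index $p^j$.
\end{lemma}
\begin{proof}
Write $M=A/A'$ additively, and let $\lambda_i=\dim_{\F_p}p^{i-1}M/p^iM$. Let $Q$ be an abelian group of order $p^j$, with corresponding invariants $\mu_1\geq\mu_2\geq\cdots$. These have sum $j$, so there are at most $2^j$ isomorphism types of $Q$. By the standard formulas \cite[Ch.~II, \S1]{Mac},
$$|\operatorname{Hom}(M,Q)|=p^{\sum_i\lambda_i\mu_i},\qquad|\operatorname{Aut}(Q)|\geq2^{-j}p^{\sum_i\mu_i^2}.$$
Thus at most $2^jp^{\sum_i\mu_i(\lambda_i-\mu_i)}$ subgroups of $M$ have quotient isomorphic to $Q$. It remains to bound the exponent.

Put $u=v/(\kappa+2)$. Proposition \ref{abelianisation} says that
$$\lambda_1+\dots+\lambda_c\leq\kappa v+(c-1)\kappa^2u=2\kappa u+c\kappa^2u.$$
Multiply by $\mu_c-\mu_{c+1}\geq0$ and sum over $c$. This gives $\sum_i\lambda_i\mu_i\leq2\kappa u\mu_1+\kappa^2uj$. Therefore
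$$\sum_i\mu_i(\lambda_i-\mu_i)\leq2\kappa u\mu_1-\mu_1^2+\kappa^2uj\leq\kappa^2u(u+j).$$
Since $v+j=(\kappa+1)u+(u+j)$, we have $(v+j)^2\geq4(\kappa+1)u(u+j)$. So the exponent is at most $\gamma(v+j)^2$.
\end{proof}

Together with Theorem \ref{containers} and Proposition \ref{lower}, this gives the main result.

\begin{theorem}\label{main}
If $p$ is very good for $G$, then $\gamma(\Gamma)$ exists and
$$\gamma(\Gamma)=\frac{\kappa^2}{4(\kappa+1)}.$$
The same holds for every open subgroup of $\Gamma$.
\end{theorem}
\begin{proof}
Let $\Gamma_0$ be an open subgroup of index $m$ in $\Gamma$. If $H\leq\Gamma$ has index at most $n$, then $H\cap\Gamma_0$ has index at most $n$ in $\Gamma_0$. Also $H$ is generated by $H\cap\Gamma_0$ and at most $\log_2m$ of its cosets in $\Gamma$, of which there are at most $mn$. Hence
$$s_{\lfloor n/m\rfloor}(\Gamma_0)\leq s_n(\Gamma)\leq(mn)^{\log_2m}s_n(\Gamma_0).$$
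So the upper and lower limits are the same for all open subgroups of $\Gamma$. By Proposition \ref{lower}, it is enough to prove that $s_{p^k}(\Gamma_2)\leq p^{(\gamma+o(1))k^2}$.

Fix $\epsilon>0$ and take $c$ and $\mathcal A$ from Theorem \ref{containers}. Let $H\leq\Gamma_2$ have index at most $p^k$, and let $A$ and $H^*$ be as in that theorem. If $|A:H^*|=p^j$, then
$$v(A)+j=v(H^*)\leq k+c+v(\Gamma_2).$$
There are at most $p^{\epsilon k^2}$ choices for $A$. Given $A$, Lemma \ref{one section} leaves at most $p^{\gamma k^2+O_c(k)}$ choices for $H^*$. Given $H^*$, Lemma \ref{cheap}(ii) leaves $p^{O_c(k)}$ choices for $H$. Therefore
$$s_{p^k}(\Gamma_2)\leq p^{(\gamma+\epsilon)k^2+O_c(k)},$$
and $\epsilon$ was arbitrary.
\end{proof}

\section{Further Questions}

Table \ref{constants} lists the first values of the constant.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
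$d$&1&2&3&4\\
\hline
$\F_q[[x_1,\dots,x_d]]$&$1/8$&$9/16$&$49/32$&$225/64$\\
$W(\F_q)[[x_1,\dots,x_d]]$&$1/3$&$4/5$&$16/9$&$64/17$\\
\hline
\end{tabular}
\caption{The value of $\gamma(G(\Lambda))$ for very good $p$}
\label{constants}
\end{table}

Our upper bound does not cover primes that are not very good, ramified coefficient rings, or singular local rings. In the last two cases one expects the answer to depend on how large $I/(I^2+pI)$ can be in comparison with $\Lambda/I$, as $I$ runs over open ideals.

There is also a global version of the problem. The group $\SL_m(\Z[x_1,\dots,x_d])$ is dense in $\SL_m(\Z_2[[x_1,\dots,x_d]])$, so Proposition \ref{lower} gives the lower bound in the following statement. We have not proved the upper bound, which would require treating all maximal ideals at once.

\begin{conjecture}
Let $m\geq3$ be odd and let $d\geq1$. The number of congruence subgroups of index at most $n$ in $\SL_m(\Z[x_1,\dots,x_d])$ is $n^{(\gamma+o(1))\log_2n}$, where $\gamma=4^{d-1}/(2^d+1)$.
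\end{conjecture}

\end{document}
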